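\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathsf{E}^{\times}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the common energy of the primes and an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shkredov's theorem that the primes have small common multiplicative energy with every set of subexponential size. The proof is one induction, in which the set is cut in two by a prime power. It gives $\E(P,S)\le |P||S|\log_2(2|S|)$ for any finite set of primes $P$ and any finite set $S$ of non--zero integers. We also deduce the sharp form of the estimate, due to Mudgal, Schildkraut and Zakharov, and a stronger form of Shkredov's theorem on products of shifted sets.
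\end{abstract}

\section{Introduction}

For finite subsets $A,B$ of a ring, let $A+B$ and $AB$ be the sets of pairwise sums and pairwise products, and let
\[
 \E(A,B)=|\{(a,a',b,b')\in A^2\times B^2 ~:~ ab=a'b'\}|
\]
be their {\it common multiplicative energy}. By the sum--product principle (see \cite{TV}), an interval should interact only weakly with other sets under multiplication. Shkredov \cite[Theorems 1 and 12]{Sh} showed that this is already visible on the set $\mathcal{P}^{(l)}$ of primes not exceeding $l$.

\begin{theorem}[Shkredov]\label{t:main}
There is an absolute constant $c>0$ with the following property. Let $S\subset\Z\setminus\{0\}$ be finite, $|S|\ge2$, and let $l\ge 2$, $d\neq0$, $\eps>0$. If
\begin{equation}\label{f:cond}
 \log|S|\le \frac{c\,\eps\, l}{\log l}\,,
\end{equation}
then
\begin{equation}\label{f:concl}
 \E(d\cdot\mathcal{P}^{(l)},S)\le \eps|\mathcal{P}^{(l)}|^2|S| \,.
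\end{equation}
Moreover, if a finite set $S\subset\Z$ with $|S|\ge3$ and $|SS|\ll|S|$ contains $d,2d,\dots,ld$, then $l\ll\log|S|\cdot\log\log|S|$.
\end{theorem}

In particular, the energy is $o(|\mathcal{P}^{(l)}|^2|S|)$ when $\log|S|=o(l/\log l)$. The conditions $0\notin S$ and $|S|\ge2$ are implicit in \cite{Sh}; the remaining cases are described at the end of Section \ref{sec:proof}. We obtain Theorem \ref{t:main} from an explicit inequality.

\begin{theorem}\label{t:log}
Let $P$ be a finite set of primes and $S\subset\Z\setminus\{0\}$ a finite non--empty set. Then
\begin{equation}\label{f:log}
 \E(P,S)\le |P||S|\log(2|S|)\,.
\end{equation}
\end{theorem}

Up to a constant factor this inequality is known, and the purpose of the note is its proof. The argument of \cite{Sh} comes from the theory of GCD sums. It bounds the moments of a random Euler product, applies H\"older's inequality and optimizes two parameters. One can shorten it in the standard way, replacing the Euler product by Rudin's inequality, but the Fourier transform, the high moments and an optimization remain.

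The closest work is that of Mudgal, Schildkraut and Zakharov \cite[Corollary 1.5]{MSZ}, who found the right order of magnitude: for a set $S$ of positive integers and $1\le m\le |P|$,
\begin{equation}\label{f:MSZ}
 |S|\le\binom{|P|}{m}\qquad\Longrightarrow\qquad \E(P,S)\ll m|P||S|\,.
\end{equation}
They describe three approaches: one by graph theory, one by higher energies and one by hypercontractivity. These concern the Boolean cube or the lattice, and the result is carried to the primes by fibring and Freiman isomorphisms. For subsets of the cube, Rashtchian and Raynaud \cite{RR} had obtained a bound of the same order by compressions.

Our proof of \eqref{f:log} stays in the integers, involves no moments, graphs or compressions, and has no parameter to choose. It rests on one remark: if $pa=p'b$ with $p,p'$ prime, and a prime power $q^k$ divides $b$ but not $a$, then $p=q$. The induction built around this remark is borrowed. It is the usual proof of the edge--isoperimetric inequality in the cube, see \cite{Hart} and \cite[Section 5.3.1]{Dvir}. Its recurrence was studied in \cite{McIlroy}, and a version for linearly independent differences appears in \cite{ABS}. What we observe is that this induction applies to the energy directly.

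Section \ref{sec:proof} contains the whole proof of Theorems \ref{t:main} and \ref{t:log}. Section \ref{sec:further} is a supplement. There we recover \eqref{f:MSZ} by running the same induction a second time, and we prove the following result.

\begin{theorem}\label{t:shift}
Let $A\subset\C$ be finite, $|A|\ge2$, and $|A+A|\le K|A|$ with $K\ge2$. Then for all but at most $|A|^{3/4}$ elements $a\in A$, and for every finite non--empty $S\subset\C\setminus\{0\}$,
\[
 |(A-a)S|\gg \frac{|S|}{\log(2|S|)}\cdot|A|^{1/(36\log K)}\,.
\]
\end{theorem}

For comparison, let $K\ll\exp(\log^\alpha|A|)$ with $0\le\alpha<1/6$. By \cite[Theorem 2]{Sh}, for sets of integers some shift $A-a$ expands $S$ by a factor $\gg\exp(C\log^{1-3\alpha}|A|)$, provided that $|S|\le\exp(\log^{2-6\alpha}|A|/\log\log|A|)$. That proof uses GCD sums and Sanders' form of Freiman's theorem. Theorem \ref{t:shift} needs neither. It gives the factor $\exp(c'\log^{1-\alpha}|A|)$, for some $c'>0$, in the wider range $\log|S|\ll\exp(c'\log^{1-\alpha}|A|)$.

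\section{Definitions and preliminaries}\label{sec:def}

Throughout, $\log$ is the binary logarithm, and $X\ll Y$ means $X=O(Y)$. We write $d\cdot A=\{da : a\in A\}$, and $r_{AB}(x)$ for the number of pairs $(a,b)\in A\times B$ with $ab=x$. The energy $\E(A,B)=\sum_x r_{AB}^2(x)$ does not change when either set is multiplied by a non--zero number. The Cauchy--Schwarz inequality gives
\begin{equation}\label{f:CS}
 |A|^2|B|^2\le |AB|\cdot\E(A,B)\,.
\end{equation}
To pass from the number of primes to $l$ we use Chebyshev's bound: for an absolute constant $c_0>0$ and all real $l\ge2$,
\begin{equation}\label{f:Cheb}
 |\mathcal{P}^{(l)}|\ge c_0\, l/\log l\,.
\end{equation}

Two more standard facts (see \cite{TV}) are needed for Theorem \ref{t:shift} only. For finite non--empty subsets of an abelian group, Ruzsa's triangle inequality states that
\begin{equation}\label{f:triangle}
 |Y||X-Z|\le|X-Y||Y-Z|\,,
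\end{equation}
and by the Pl\"unnecke--Ruzsa inequality $|A+A|\le K|A|$ implies
\begin{equation}\label{f:PR}
 |A-A|\le K^2|A|\,,\qquad |A-A-A|\le K^3|A|\,.
\end{equation}

\section{The proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Put $n=|P|$. In a solution of $ps=p's'$ the numbers $s,s'$ have the same sign, so it is enough to treat sets of positive integers. We use induction on $|S|$. For $|S|=1$ the energy equals $n$.

If $|S|\ge2$, then some prime power $q^k$ divides some but not all elements of $S$. Let $B$ consist of the multiples of $q^k$ in $S$, let $A=S\setminus B$, and let $x\le y$ be the sizes of these two sets in increasing order. Then
\begin{equation}\label{f:split}
 \E(P,S)=\E(P,A)+\E(P,B)+2N\,,
\end{equation}
where $N$ counts the solutions of $pa=p'b$ with $p,p'\in P$, $a\in A$, $b\in B$. In such a solution $q^k$ divides $pa$ but not $a$, so $p=q$. The solution is therefore determined by $p'$ together with either one of $a,b$. Hence $N\le nx$.

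By \eqref{f:split} and the induction hypothesis,
\[
 \E(P,S)\le n\big(x\log 2x+y\log 2y+2x\big)\le n(x+y)\log\big(2(x+y)\big)\,,
\]
where the last step holds because
\[
 x\log\frac{x+y}{x}+y\log\frac{x+y}{y}\ge x\log\frac{(x+y)^2}{xy}\ge 2x\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $P=\mathcal{P}^{(l)}$ and $c=c_0/2$. By \eqref{f:cond} and \eqref{f:Cheb} we have $\log(2|S|)\le2\log|S|\le\eps|P|$. Thus \eqref{f:concl} follows from \eqref{f:log}.

For the last assertion put $S'=S\setminus\{0\}$. Since $(d\cdot P)S'\subseteq SS$, inequalities \eqref{f:CS} and \eqref{f:log} give
\[
 \frac{|P||S'|}{\log(2|S'|)}\le|SS|\ll|S'|\,.
\]
So $l/\log l\ll|P|\ll\log|S|$, and hence $l\ll\log|S|\cdot\log\log|S|$.
\end{proof}

Nothing is lost by excluding the degenerate cases. Adjoining $0$ to $S$ increases the energy by exactly $|P|^2$. Thus for sets containing $0$, estimate \eqref{f:concl} holds with $\eps+1/|S|$ in place of $\eps$, and $S=\{0,1\}$ shows that the extra term is necessary. If $S$ consists of one non--zero number, the energy is $|P|$, so \eqref{f:concl} holds exactly when $\eps\ge1/|P|$. We also note that Freiman's lemma improves the last assertion of Theorem \ref{t:main} to $l\ll1$, as observed in \cite[Remark 1.6]{MSZ}.

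\section{On the sharp bound and products of shifts}\label{sec:further}

The estimate $N\le nx$ is wasteful when $A$ and $B$ have similar sizes. In that case Theorem \ref{t:log} itself supplies a better one.

\begin{theorem}\label{t:sharp}
Let $P$ be a set of $n$ primes and $S\subset\Z\setminus\{0\}$ a finite non--empty set. Suppose that $R:=n/\log(2|S|)>1$. Then
\[
 \E(P,S)\le n|S|\left(1+\frac{2\log|S|}{\log R}\right).
\]
\end{theorem}

\begin{proof}
Keeping $R$ fixed, we prove the bound for every non--empty $U\subseteq S$ by induction on $|U|$. As before, we may assume that all elements of $U$ have the same sign, and the case $|U|=1$ is clear. Split $U=A\sqcup B$ as in Section \ref{sec:proof}, keep the notation $q,x,y,N$, and put $t=y/x\ge1$. By \eqref{f:split} it suffices to show that
\begin{equation}\label{f:need}
 N\log R\le n\left(x\log\frac{x+y}{x}+y\log\frac{x+y}{y}\right).
\end{equation}
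The right--hand side equals $nx\big(\log t+(1+t)\log(1+1/t)\big)$, which is at least $nx\log(et)$.

If $t\ge R$, then \eqref{f:need} follows from $N\le nx$. If $1\le t\le R$, then by Cauchy--Schwarz and Theorem \ref{t:log},
\[
 N\le\sum_{a\in A}r_{PB}(qa)\le\sqrt{|A|\,\E(P,B)}\le\sqrt{xy\,n\log(2|S|)}=nx\sqrt{t/R}\,.
\]
It remains to check that $\sqrt{t/R}\,\log R\le\log(et)$. As functions of $\sqrt t$, the left side is linear and the right side is concave, so only the endpoints matter. At $t=R$ the inequality is obvious, and at $t=1$ it is the elementary bound $\ln R\le\sqrt R$.
\end{proof}

To deduce \eqref{f:MSZ}, let $|S|\le\binom nm$ and $\lambda=\log(2en/m)$, so that $\log(2|S|)\le m\lambda$. If $n/m$ is bounded, Theorem \ref{t:log} suffices. As $n/m\to\infty$ we have $\log R\ge\log(n/m)-\log\lambda=(1-o(1))\lambda$, and Theorem \ref{t:sharp} gives
\[
 \E(P,S)\le\big(1+(2+o(1))m\big)\,n|S|\,.
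\]
The example in \cite{MSZ} shows that this is within a factor $2+o(1)$ of the truth: the set $S$ of products of $m$ distinct primes from $P$ has energy $(n+m(n-m))|S|$.

\bigskip

We turn to Theorem \ref{t:shift}. Call a finite set $\Lambda\subset\C\setminus\{0\}$ {\it independent} if no non--trivial product of integer powers of its elements equals $1$.

\begin{corollary}\label{c:ind}
If $\Lambda$ is independent and $S\subset\C\setminus\{0\}$ is finite and non--empty, then
\[
 \E(\Lambda,S)\le|\Lambda||S|\log(2|S|)\qquad\mbox{and}\qquad |\Lambda S|\ge\frac{|\Lambda||S|}{\log(2|S|)}\,.
\]
\end{corollary}

\begin{proof}
Let $\Gamma$ be the multiplicative group generated by $\Lambda$. The energy is the sum of the energies of the intersections of $S$ with the cosets of $\Gamma$. So after a dilation we may assume that $S\subset\Gamma$. Sending the elements of $\Lambda$ to distinct primes embeds $\Gamma$ in the positive rationals. Clear denominators and apply Theorem \ref{t:log}. The second bound follows from \eqref{f:CS}.
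\end{proof}

The next lemma is a case of Bukh's theorem on sums of dilates \cite{Bukh}. We include a proof, which follows his idea of using binary expansions.

\begin{lemma}\label{l:Bukh}
If $A\subset\C$ is finite and non--empty and $|A+A|\le K|A|$, then $|A-h\cdot A|\le K^{2+6\log h}|A|$ for every positive integer $h$.
\end{lemma}

\begin{proof}
Put $f(h)=|A-h\cdot A|/|A|$. By \eqref{f:PR}, $f(1)\le K^2$ and $f(2)\le K^3$. Apply \eqref{f:triangle} to the triples $(A-A,\,A,\,h\cdot A)$ and $(A,\,2\cdot A,\,2h\cdot A)$. With \eqref{f:PR} this gives $f(h+1)\le K^3f(h)$ and $f(2h)\le K^3f(h)$. Every $h$ is reached from $1$ in at most $2\log h$ such steps.
\end{proof}

Shkredov \cite{Sh2} showed that the ratios of elements of $A-A$ include all positive integers up to $\exp(\Omega(\log|A|/\log K))$, so that $A-A$ has large multiplicative dimension. We use his idea, adding the remark that the two subtracted elements can be fixed in advance.

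\begin{proof}[Proof of Theorem \ref{t:shift}]
Let $l=|A|^{1/(18\log K)}$. If $l<2$, the trivial bound $|(A-a)S|\ge|S|$ is enough. So let $l\ge2$ and $P=\mathcal{P}^{(l)}$.

Call $(a,b)\in A^2$ {\it bad} if for some $p\in P$ there is no other pair $(a',b')\in A^2$ with $a'-pb'=a-pb$. By Lemma \ref{l:Bukh}, the number of bad pairs is at most
\[
 \sum_{p\in P}|A-p\cdot A|\le lK^{2+6\log l}|A|\le K^{9\log l}|A|=|A|^{3/2}\,.
\]
Let $\rho(a)$ be the size of a largest independent subset of $(A-a)\setminus\{0\}$, that is, the rank of the multiplicative group generated by $(A-a)\setminus\{0\}$. If $(a,b)$ is not bad, then each $p\in P$ is a ratio $(a'-a)/(b'-b)$ of non--zero elements of $A-a$ and $A-b$. Since $P$ is independent, $\rho(a)+\rho(b)\ge|P|$.

Hence every pair of elements of $A_0=\{a\in A:\rho(a)<|P|/2\}$ is bad, and $|A_0|\le|A|^{3/4}$. For $a\in A\setminus A_0$, Corollary \ref{c:ind} and \eqref{f:Cheb} give
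\[
 |(A-a)S|\ge\frac{|P||S|}{2\log(2|S|)}\gg\frac{\sqrt l\,|S|}{\log(2|S|)}\,.\qedhere
\]
\end{proof}

\end{document}
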